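\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tq}{\tilde{\mathfrak{q}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Refined partition functions and symmetry enhancement\\ for 5d $\mathcal N=1$ $G_2$ gauge theories with up to five flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the refined Nekrasov partition function of the 5d $\mathcal N=1$ $G_2$ gauge theory with $N_f$ flavors for all $N_f\le5$, the whole range with a 5d fixed point. At each instanton number it is a finite sum of explicit contour integrals with Wilson loop insertions. We prove that it solves the blowup equations and is their unique normalized solution. We then prove, to all orders, that it is invariant under the Weyl group of $SU(2)\times USp(8)$ for $N_f=4$ and of $USp(12)$ for $N_f=5$. The construction Higgses a $Spin(8)$ theory whose spinor hypermultiplet is represented by the zero-shift coefficient of van Diejen's difference operators.
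\end{abstract}

\section{Introduction}

Exceptional gauge groups have no known ADHM construction, so their instanton partition functions must be found indirectly. For $G_2$, Hayashi, Kim, Lee and Yagi obtained 5-brane webs by Higgsing orthogonal theories with spinor matter \cite{HKLY}. From the webs they computed the unrefined partition functions with $N_f=0$ and $N_f=1$ flavors, and tested them up to two instantons. A 5d fixed point is expected for every $N_f\le5$ \cite{Zafrir,JKVZ}, and webs are known in this whole range \cite{HKLY2}. For $N_f=4$ and $5$, instanton operators indicate that the global symmetry grows to $SU(2)\times USp(8)$ and $USp(12)$ \cite{Zafrir}.

The partition functions have since been studied in two ways. One is through Young diagram sums. A refined formula for $N_f\le3$ was proposed in \cite{KKKLP}, and another unrefined formula for $N_f=0$ in \cite{NZ}. The other is through the blowup equations of Nakajima and Yoshioka \cite{NY}. They give a recursion for pure $G_2$ \cite{KS} and for $N_f\le2$ \cite{KKLKS}. Their more general form \cite{HSW} has been solved at low orders in the K\"ahler parameters for the rank two theories, including $G_2$ with six flavors \cite{KKKL}. In these works the existence of a solution to the overdetermined equations is a conjecture. We know of no all-order formula for $N_f=4,5$, and of no all-order proof of the enhanced symmetries.

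This paper supplies both. As in \cite{KS,KKLKS,KKKL}, we take the blowup equations as the definition of the partition function. We solve them for all $N_f\le5$, with general Omega background and masses (Theorem 1), and prove the enhanced Weyl symmetry (Theorem 2).

We follow the Higgsing $Spin(8)\to G_2$ of \cite{HKLY}, but carry it out in the ADHM integral. The missing ingredient is the contribution of a spinor, which we take from van Diejen's operators \cite{vD,KNS,Masuda}. We show that the resulting integrals obey a residue formula of Zamolodchikov type, like those known for unitary groups \cite{Yanagida,SB}, and that blowing up preserves this formula. After Higgsing, the blowup equations can then fail only by characters of $G_2$, and Wilson loops remove these.

Section \ref{sec:result} states the equations and the results. Section \ref{sec:so8} treats the $Spin(8)$ theory. Section \ref{sec:g2} performs the Higgsing and proves Theorem 1. Section \ref{sec:sym} proves Theorem 2, and section \ref{sec:concl} concludes.

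\section{$G_2$ gauge theories on the blowup}\label{sec:result}

Let $q_1,q_2$ be the Omega background fugacities, taken generic, and put
\[
t=(q_1q_2)^{1/2},\qquad D=(1-q_1)(1-q_2).
\]
The operation $\psi^n$ raises all fugacities to the $n$th power, and $\PE[f]=\exp\sum_{n\ge1}\psi^nf/n$. The Coulomb parameters satisfy $A_1A_2A_3=1$, and
\[
\chi_3=\sum_aA_a,\qquad \chi_7=1+\sum_a(A_a+A_a^{-1}),\qquad \chi_{14}=\chi_7+1+\sum_{a\ne b}A_a/A_b .
\]
We also use $x=A_2$ and $\xi=A_1A_2^{1/2}$. The mass fugacities are $M_1,\dots,M_{N_f}$ and the instanton fugacity is $\q$. Set
\[
\mu_f=M_f/t,\qquad \tq=\q\,t^4\prod_fM_f^{-1},\qquad X=\sum_wX_wA^w=\sum_f\mu_f\chi_7-\chi_{14}.
\]

\subsection{Blowup equations}

For an integer $j$ define a sum of $j(j-1)/2$ monomials by
\[
R_j=-\sum_{a,b\ge1,\ a+b\le j}q_1^aq_2^b\quad(j\ge0),\qquad
R_j=-\sum_{a,b\ge0,\ a+b<-j}q_1^{-a}q_2^{-b}\quad(j<0).
\]
The blowup sum of a series $Z=\sum_k\q^kZ_k$ is \cite{NY,KKLKS}
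\begin{equation}\label{blowsum}
\mathcal B_dZ=\sum_n(\tq t^{2d})^{n^2/2}A^{dn}\,\PE\Big[\sum_wX_wA^wR_{w\cdot n}\Big]\,Z^{(1)}(Aq_1^n)\,Z^{(2)}(Aq_2^n).
\end{equation}
Here $n$ runs over the coroot lattice $\{n\in\mathbb Z^3:\sum n_a=0\}$. The superscripts $(1)$ and $(2)$ replace $(q_1,q_2)$ by $(q_1,q_2/q_1)$ and $(q_1/q_2,q_2)$, and send $\tq\to\tq q_i^d$ at fixed $\mu_f$. Equivalently,
\[
M_f\to M_fq_i^{-1/2},\qquad \q\to\q q_i^{\,b},\qquad b=d+2-N_f/2 .
\]
The blowup equations are
\begin{equation}\label{blow}
\mathcal B_dZ=\Lambda_dZ,\qquad d=N_f-5,\dots,1,
\end{equation}
where $\Lambda_1=1-\q t^4\prod_fM_f^{-1}$, $\Lambda_{N_f-5}=1-\q t^{-4}\prod_fM_f$, and $\Lambda_d=1$ otherwise. The equations with $\Lambda_d=1$ are those of \cite{KKLKS}. The two extreme ones contain a Coulomb independent factor, as allowed in \cite{HSW,KKKL}. For $N_f=5$ only these two remain.

\subsection{The partition function}

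The character ring $R(G_2)$ is the polynomial ring in $\chi_7$ and $\Lambda^2\chi_7=\chi_7+\chi_{14}$. We allow its coefficients to depend on $q_1,q_2$ and the masses. Put $K=\sum_{i=1}^ky_i$ and $K^*=\sum_iy_i^{-1}$. The Wilson loop $g[S]$ of $g\in R(G_2)$ is obtained by replacing $\chi_7$ and $\Lambda^2\chi_7$ by
\[
S=\chi_7-t^{-1}D\,(K+K^*),\qquad \Lambda^2S=\tfrac12(S^2-\psi^2S).
\]
Define $I_0[g]=g$ and
\begin{multline}\label{Ik}
I_k[g]=\frac{(\tq/\q)^k}{k!}\oint\prod_{i=1}^k\frac{dy_i}{2\pi iy_i}\;g[S]\,
\PE\Big[k-DKK^*+t\chi_3K^*+t\chi_7K\\
+(q_1+q_2)\Lambda^2K-(1+t^2)\Sym^2K-\sum_fM_f(K+K^*)\Big].
\end{multline}
The contour is $|y_i|=1$, with $|q_1|,|q_2|<1$ and $|A_a|=1$. For $g=1$ the integrand is the one proposed in \cite{KKKLP} for $N_f\le3$.

Expand a rational function $f(A)$ in $1/\xi$, and then in $1/x$. Keep the dominant monomials $(A_1A_2)^i(A_1^2A_2)^j$ with $i,j\ge0$, and replace each by the sum over its Weyl orbit. Call this finite sum $\pr f$. The map $\pr$ is the identity on $R(G_2)$, and it kills every function that vanishes at $\xi=\infty$. Finally let
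\[
Z_\infty=1\quad(N_f\le4),\qquad Z_\infty=\PE\big[t\q\,(x+x^{-1})/D\big]\quad(N_f=5).
\]

\paragraph{Theorem 1.}{\itshape Let $N_f\le5$. Put $g_0=1$ and
\begin{equation}\label{main}
g_k=\pr\Big(Z_{\infty,k}-\sum_{j<k}I_{k-j}[g_j]\Big),\qquad Z_k=\sum_{j=0}^kI_{k-j}[g_j].
\end{equation}
Then $Z=\sum_k\q^kZ_k$ satisfies all the equations \eqref{blow}, and has these properties:
\begin{itemize}
\item[(a)] each $Z_k$ is a Laurent polynomial in the masses, invariant under $M_f\to M_f^{-1}$;
\item[(b)] each $Z_k$ is a Weyl invariant rational function of $A$, with poles only at $q_1^rq_2^sA^\gamma=1$ for roots $\gamma$ and integers $r,s\ge1$;
\item[(c)] $Z\to Z_\infty$ as $\xi\to\infty$ at fixed $x$, order by order in $\q$.
\end{itemize}
For $N_f\le4$ it is the only solution with $Z_0=1$. For $N_f=5$ it is the only such solution with (a)--(c).}
\medskip

To state the symmetry we include the perturbative part. Let $[n]=x^{(n-1)/2}+\dots+x^{-(n-1)/2}$ be the $SU(2)$ character of dimension $n$. The $\xi$-dependent part of the full partition function is
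\begin{equation}\label{full}
\cZ=P\,\frac{Z}{Z_\infty},\qquad
P=\PE\Big[\frac{t}{D}\sum_f(M_f+M_f^{-1})\frac{[2]}{\xi}-\frac{1+t^2}{D}\Big(\frac{[4]}{\xi}+\frac1{\xi^2}\Big)\Big].
\end{equation}
As in \cite{MPTY}, the symmetry acts at fixed values of a shifted Coulomb parameter. Take $Q=\q/\xi$ for $N_f=5$ and $Q=\q^{1/2}/\xi$ for $N_f=4$, and expand $\cZ=1+\sum_{j\ge1}\cZ_jQ^j$ at fixed $x$.

\paragraph{Theorem 2.}{\itshape For $N_f=5$, every $\cZ_j$ is a Laurent polynomial in $M_0=\q,M_1,\dots,M_5$, invariant under all permutations and inversions of these six variables. For $N_f=4$, every $\cZ_j$ is a Laurent polynomial in $\q^{1/2},M_1,\dots,M_4$, invariant under $\q\to\q^{-1}$ and under permutations and inversions of the masses.}
\medskip

So each $\cZ_j$ is a finite sum of characters of $USp(12)$ or of $SU(2)\times USp(8)$. Up to flops and Coulomb independent terms, the factor omitted from \eqref{full} is $\PE[(t\sum_f(M_f+M_f^{-1})-1-t^2)/(Dx)]$, with $f=0$ included when $N_f=5$. It is manifestly invariant.

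\section{$Spin(8)$ gauge theory with spinor matter}\label{sec:so8}

In this section $A=(A_1,\dots,A_4)$ lies in the torus of $Spin(8)$. The vector character is $W=\sum_a(A_a+A_a^{-1})$, and the spinor character $\chi_s$ contains $(A_1A_2A_3A_4)^{1/2}$.

\subsection{The spinor contribution}\label{sec:H}

Let $u$ be the spinor mass fugacity, $p_a=tA_a$ and $\alpha=t(A_1A_2A_3A_4)^{1/2}$. Define
\begin{gather*}
\varphi(y)=\frac{\prod_a(1-p_ay)}{\alpha(1-y^2)(1-t^2y^2)},\qquad
h_n(\alpha)=\prod_{i=0}^{n-1}\big(u+u^{-1}-\alpha q_1^i-\alpha^{-1}q_1^{-i}\big),\\
v(z)=q_1^{-1/2}\,\frac{1-q_1z}{1-z},\qquad
\zeta(z)=v(z)\,v\Big(\frac1{t^2z}\Big)=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-t^2z)},
\end{gather*}
and, with $n(\eta)$ the number of zero entries of $\eta$,
\begin{equation}\label{H}
H_k=\sum_{\eta\in\{0,\pm1\}^k}h_{n(\eta)}(\alpha)\prod_{\eta_i\ne0}\varphi(y_i^{\eta_i})
\prod_{\substack{i<j\\ \eta_i\eta_j\ne0}}\zeta(y_i^{\eta_i}y_j^{\eta_j})
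\prod_{\substack{\eta_i\ne0\\ \eta_j=0}}v(y_i^{\eta_i}y_j)\,v(y_i^{\eta_i}/y_j).
\end{equation}
This is the zero-shift coefficient of the generating function of van Diejen's operators \cite{vD,KNS,Masuda}. We derive the properties we need directly.

\paragraph{Recursion.}
The function $H_k$ is invariant under permutations and inversions of the $y_i$. Hence its apparent simple poles at $y_i^2=1$ and $y_i=y_j^{\pm1}$ cancel. Up to this symmetry, its limits and remaining poles are
\begin{equation}\label{rec}
\begin{aligned}
H_k&\to(u+u^{-1})H_{k-1}&&(y_k\to0),\\
H_k&\simeq\varphi(y_k)\prod_{j<k}\zeta(y_ky_j)\;H_{k-1}&&(t^2y_k^2=1),\\
H_k&\simeq\zeta(y_ky_{k-1})\,Y(y_k)\prod_{j<k-1}\zeta(y_ky_j)\zeta(y_k/y_j)\;H_{k-2}&&(t^2y_ky_{k-1}=1).
\end{aligned}
\end{equation}
Here $\simeq$ means equal residues, and $Y(y)=\varphi(y)\varphi(t^{-2}y^{-1})$. The first line is the identity $h_{n+1}+(\alpha q_1^n+\alpha^{-1}q_1^{-n})h_n=(u+u^{-1})h_n$. Only $\eta_k=1$ contributes to the second line, and only $\eta_k=\eta_{k-1}=1$ to the third. The coupling to $y_j$ is then independent of $\eta_j$, because $\zeta(z)=v(z)v(t^{-2}z^{-1})=\zeta(t^{-2}z^{-1})$.

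By partial fractions in $y_k$, \eqref{rec} determines all $H_k$ from $H_0=1$. The data in \eqref{rec} depend on $A$ only through
\[
\prod_a(A_a^{-1/2}\mp A_a^{1/2})\qquad\text{and}\qquad\prod_a(A_a+A_a^{-1}-ty-t^{-1}y^{-1}).
\]
Therefore \emph{$H_k$ is invariant under the Weyl group of $Spin(8)$}.

\paragraph{Freezing variables on a Young diagram.}
For $\square=(i,j)$ put $y_\square=p_1q_1^iq_2^j$. Young diagrams start at $(0,0)$. Build a diagram $\lambda$ one box at a time, in a chosen order, and each time set one variable of $H$ equal to $y_\square$. Call the resulting function of the other variables $G_\lambda$. Put $Y_\lambda(y)=Y(y)\prod_{\square\in\lambda}\zeta(yy_\square)\zeta(y/y_\square)$, and note that
\begin{equation}\label{tele}
(1-p_1y)\prod_{\square\in\lambda}\zeta(yy_\square)=\frac{\prod_{\text{addable}}(1-yy_\square)}{\prod_{\text{removable}}(1-t^2yy_\square)}.
\end{equation}

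We claim that $G_\lambda$ is well defined for generic $A$. We also claim that its only poles coming from frozen variables are simple poles at $t^2y^{\pm1}y_\square=1$ with $\square$ removable, where
\begin{equation}\label{frozenpole}
G_\lambda(y,\dots)\simeq\zeta(yy_\square)\,Y_{\lambda\setminus\square}(y)\prod_j\zeta(yy_j)\zeta(y/y_j)\;G_{\lambda\setminus\square}(\dots).
\end{equation}
Assume this for $\lambda$ and smaller diagrams. Let $c$ be the value of an addable box of $\lambda$. Neither $G_\lambda$ nor $G_{\lambda\setminus\square}$ has a pole at $c$, since an addable box of $\lambda$ shifted by $(-1,-1)$ is removable in neither diagram. So we may freeze a variable at $c$, and no poles collide when we do. The pole at $t^2y=c$ disappears because $Y_\lambda(c/t^2)=0$ by \eqref{tele}. The pole at $t^2yc=1$ has the form \eqref{frozenpole}. The residue at an old removable box gains the factor $\zeta(y_\square/c)$, which vanishes exactly when that box stops being removable. This proves the claims.

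\paragraph{Rectangles.}
Let $\lambda$ be the rectangle $0\le i<r$, $0\le j<s$. Impose $p_2\,y_{(r-1,s-1)}=1$, that is $q_1^rq_2^sA_1A_2=1$, and put $A'=(q_1^rA_1,q_1^rA_2,A_3,A_4)$. We show that
\begin{equation}\label{rect}
G_\lambda(y;A)=\Gamma\,H(y;A'),\qquad
\Gamma=\prod_{j=0}^{s-1}h_r(\alpha q_2^j)=u^{-rs}\PE\Big[\frac{tu}{D}\big(\chi_s(A')-\chi_s(A)\big)\Big].
\end{equation}
The only residue \eqref{frozenpole} contains $\varphi(y_{(r-1,s-1)})=0$. By \eqref{tele}, the frozen variables turn the data in \eqref{rec} for $A$ into those for $A'$. Hence $G_\lambda=\Gamma H(y;A')$, where $\Gamma$ is independent of $y$ and is monic of degree $rs$ in $u+u^{-1}$.

For $s=1$, the zeros of $v$ and $\zeta$ at $q_1^{-1}$ force $\eta$ to increase weakly along the row. The zeros of $\varphi$ exclude $-1$ in the first box and $+1$ in the last. So $\eta=0$ and $\Gamma=h_r(\alpha)$.

For general $s$, impose also $p_3p_4q_1^{n-1}=1$ and freeze a row of length $n$ starting at $p_3$. Doing the two freezings in either order gives
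\[
\Gamma(p_3,p_4)\,h_n(\alpha q_1^r)=h_n(\alpha)\,\Gamma(q_1^np_3,q_1^np_4).
\]
The reflection in $e_3+e_4$ maps $(q_1^np_3,q_1^np_4)$ to $(q_2p_3,q_2p_4)$. Moreover $\alpha^2=q_1^{1-r-n}q_2^{-s}$, so
\[
\frac{\Gamma(q_2p_3,q_2p_4)}{\Gamma(p_3,p_4)}=\frac{h_r(\alpha q_1^n)}{h_r(\alpha)}=\frac{h_r(\alpha q_2^s)}{h_r(\alpha)}.
\]
The outer equality holds for every $n\ge1$, hence identically. So $\Gamma/\prod_jh_r(\alpha q_2^j)$ is unchanged by any common rescaling of $p_3,p_4$. Its possible poles in $u$ move under this rescaling, so it has none, and it equals $1$. This proves \eqref{rect}.

\subsection{Poles of the partition function}\label{sec:poles}

Take one spinor with $u=t$, one vector with mass fugacity $t$, and $N_f$ further vectors. With $V=K+K^*$ and $S=W-1-t^{-1}DV$, define $F[g]=\sum_k\tq^kF_k$ by
\begin{multline}\label{Fk}
F_k=\frac1{2^kk!}\oint\prod_i\frac{dy_i}{2\pi iy_i}\;g[S]\,u^kH_k\\
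\times\PE\Big[k+tWV+(q_1+q_2)\Lambda^2V-(1+t^2)\Sym^2V-\Big(t+\sum_fM_f\Big)V\Big].
\end{multline}
This is the $Sp(k)$ ADHM integral with $H_k$ inserted. The zeros from $t^2\Sym^2V$ cancel the poles of $H_k$. For the rest of this section,
\[
X=\chi_s+\Big(1+\sum_f\mu_f\Big)W-\Lambda^2W .
\]

Call a series $F$ in $\tq$ \emph{admissible} if its coefficients are Weyl invariant rational functions of $A$, with at most simple poles on the divisors $q_1^rq_2^sA^\gamma=1$ ($\gamma$ a root, $r,s\ge1$) and no other poles, and if on each such divisor
\begin{equation}\label{res}
(1-q_1^rq_2^sA^\gamma)\,F(A)=\tq^{\,rs}\,\PE[T-1]\;F(Aq_1^{r\gamma}),
\end{equation}
where
\begin{equation}\label{T}
T=\frac{t^2}{D}\big(X(Aq_1^{r\gamma})-X(A)\big)
=\sum_{i=1-r}^{r}\sum_{j=1-s}^{s}q_1^iq_2^j-\sum_{i=1}^r\sum_{j=1}^sq_1^iq_2^j\sum_{w\cdot\gamma=1}X_wA^w .
\end{equation}
Admissible series are closed under linear combinations whose coefficients are series independent of $A$.

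\paragraph{Lemma 1.}\emph{The series $F[g]$ is admissible.}

\paragraph{Location of the poles.}
The ADHM data are $B_1,B_2\in\Lambda^2V$ and $I\in V\otimes W$, with moment map $\mathsf m=[B_1,B_2]+II^T$. Collect the terms of \eqref{H} with $j$ nonzero entries. Grade $V$ by $\eta=(1^j,0^{k-j})$, with degrees $1,0,-1$. Consider the subspace where $B_1$ has degrees $\ge0$, $B_2$ has degrees $\ge-1$, and the coordinates of $I$ of weights $p_ay_i$, $i\le j$, vanish. It is stable under the parabolic subgroup defined by $\eta$. It therefore gives a vector bundle over an isotropic Grassmannian, whose total space maps properly to the ADHM data. This is a collapsing in the sense of Kempf \cite{Kempf}.

On this subspace the degree $-1$ part of $I$ takes values in an isotropic subspace of $W$, so the degree $-2$ part of $\mathsf m$ vanishes. Take the Koszul complex of the other components of $\mathsf m$. Localization on the Grassmannian shows that its character is the ADHM integrand times the collected terms, up to a Laurent polynomial independent of $y$. Indeed, the numerators in \eqref{H} remove the vanishing coordinates, the denominators containing $t^2$ remove the degree $-2$ equations, and the other denominators are the cotangent weights.

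The Koszul cohomology is annihilated by the components of $\mathsf m$. So $F_k$ is a combination of Hilbert series of finitely generated modules over $\mathbb C[\mathsf m^{-1}(0)]^{Sp(k)}$. By classical invariant theory, this ring is generated by traces of words $\mathsf w$ in $B_1,B_2$ and by the entries of $I^T\mathsf wI$. The symmetric part of $I^T\mathsf wI$ involves $\mathsf w$ minus its reverse. Since $[B_1,B_2]=-II^T$, it is a sum of products of shorter generators. The remaining generators have weights $q_1^iq_2^j$ or $q_1^rq_2^sA^\gamma$, with $\gamma$ a root and $r,s\ge1$. This locates the poles.

\paragraph{Residues.}
By Weyl invariance we may take $\gamma=e_1+e_2$. Let $J_n(\cC)$ be the $Sp(n)$ Haar integral of a symmetric Laurent polynomial divided by
\[
\prod_{a=1,2}\ \prod_{i<j}(1-q_ay_i^{\pm1}y_j^{\pm1})\ \prod_{c\in\cC}\prod_i(1-cy_i^{\pm1}),
\]
where all signs are multiplied. Expand these factors for small $q_a$ and $c$. A $y$-independent monomial in them splits into loops, which contain no $c$, and paths, which contain two. Hence $J_n$ is rational, and it is regular unless
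\begin{equation}\label{pinch}
c\,c'q_1^iq_2^j=1\qquad\text{for some }c,c'\in\cC,\quad i,j\ge0 .
\end{equation}
Moving one $c$ through the unit circle gives an identity of rational functions,
\begin{equation}\label{flip}
J_n(\cC)=c^{-2n}J_n(\cC|_{c\to1/c})+\big(\text{$Sp(n-1)$ integral of the residue at }y_n=c\big).
\end{equation}
The Haar measure prevents two variables from taking residues, and the $2n$ equal residues account for the change of normalization. The last term is of the same type, with $c$ replaced by the $q_ac^{\pm1}$.

For $F_k$ we start with $\cC=\{tA_a^{\pm1}\}$. Call $c$ active if it has the form $y_\square$. At first only $p_1$ is active. By \eqref{flip}, an active parameter is either inverted or used to freeze a variable. After freezing $\lambda$, the integrand has its original form with $H\to G_\lambda$ and
\[
W\to W_\lambda=W-t^{-1}D\sum_{\square\in\lambda}(y_\square+y_\square^{-1}).
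\]
It is multiplied by
\begin{equation}\label{pref}
u^{|\lambda|}\PE\Big[\frac{t^2}{D}\Big(\big(1+\textstyle\sum_f\mu_f\big)(W_\lambda-W)-\Lambda^2W_\lambda+\Lambda^2W\Big)\Big].
\end{equation}
By \eqref{tele}, $tW_\lambda$ contains $y_\square+t^2/y_\square$ for addable boxes and $-t^2y_\square-1/y_\square$ for removable ones. The latter terms cancel the poles \eqref{frozenpole}. So the active parameters are the addable boxes not yet inverted, and $\lambda$ stays a Young diagram.

Each parameter proportional to $1/p_1$ is some $1/y_\square$, where $\square$ lies in $\lambda$, has a negative coordinate, or is an inverted addable box. No such position is componentwise $\ge$ an active one. Thus \eqref{pinch} never holds for generic $A$, and every step is legitimate.

Now treat the boxes of the $r\times s$ rectangle first, row by row. If one is inverted, continue until no active parameter or no variable is left. The final $\lambda$ does not contain $(r-1,s-1)$. Then neither \eqref{pref} nor the remaining integral is singular at a generic point of $p_2\,y_{(r-1,s-1)}=1$.

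In the one other term the whole rectangle is frozen. Its remaining integral is regular by \eqref{pinch}, and \eqref{pref} has the single singular factor $(1-p_2\,y_{(r-1,s-1)})^{-1}$. On the divisor $W_\lambda=W(A')$. Together with \eqref{rect}, this gives \eqref{res} and proves Lemma 1.

\subsection{Blowing up}

Define $\mathcal B_d$ for $Spin(8)$ by \eqref{blowsum}, with its coroot lattice and the present $X$.

\paragraph{Lemma 2.}\emph{If $F$ is admissible, then so is $\mathcal B_dF$.}
\medskip

Write $A=e^a$ and $q_i=e^{\epsilon_i}$, and restore the classical and one-loop factors:
\[
\cF=\tq^{-a^2/(2\epsilon_1\epsilon_2)}\,\PE\Big[\frac{t^2}{D}\sum_{w\ne0}X_wA^w\Big]\,F .
\]
The one-loop factor is a convergent double product for $|q_i|\ne1$. In these terms \eqref{blowsum} says that $\mathcal B_dF$ corresponds to $\widehat\cF=\sum_n\cF^{(1)}(a+n\epsilon_1)\,\cF^{(2)}(a+n\epsilon_2)$. We work order by order in $\tq$.

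Fix a root $\gamma$ and a generic component of $a$ orthogonal to it. Let $\cF_{p,p'}(z)$ be the value at $\gamma\cdot a=p\epsilon_1+p'\epsilon_2+z$, for integers $p,p'$. Weyl invariance gives $\cF_{p,p'}(z)=\cF_{-p,-p'}(-z)$. Equation \eqref{res} compares the points $(-r,-s)$ and $(r,-s)$. Its factor $\tq^{rs}\PE[T-1]$ is the ratio of the classical and one-loop factors at these points, with the one vanishing binomial removed. There are two regimes.
\begin{itemize}
\item[(i)] For $|q_1|,|q_2|<1$, the roots $\pm\gamma$ contribute $\prod_{i,j\ge1}(1-A^{\pm\gamma}q_1^iq_2^j)$. The conditions along $\gamma$ then say exactly that every $\cF_{p,p'}$ is regular at $z=0$, with a value that is even in $p$ and in $p'$.
\item[(ii)] For $|q_1|>1>|q_2|$, they contribute $\prod_{i\ge0,j\ge1}(1-A^{\pm\gamma}q_1^{-i}q_2^j)^{-1}$. Then $\cF_{p,p'}$ has at most a simple pole, with a residue that is odd in $p'$.
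\end{itemize}
Choose $|q_2|<|q_1|<1$. Then $\widehat\cF$ and $\cF^{(1)}$ are in regime (i), and $\cF^{(2)}$ is in regime (ii). Fix the component of $n$ orthogonal to $\gamma$ and put $j=p+p'+\gamma\cdot n$. The corresponding part of $\widehat\cF_{p,p'}$ is $\sum_j\cF^{(1)}_{j,p'}\cF^{(2)}_{p,j}$, where $j$ runs over one parity class. Write
\[
\cF^{(1)}_{j,p'}=f_{j,p'}+f'_{j,p'}z+\cdots,\qquad \cF^{(2)}_{p,j}=\rho_j/z+\rho'_j+\cdots .
\]
The pole $\sum_jf_{j,p'}\rho_j$ vanishes because $f$ is even and $\rho$ is odd in $j$. The value is $\sum_j(f_{j,p'}\rho'_j+f'_{j,p'}\rho_j)$. It is even in $p'$, since $f_{j,-p'}=f_{j,p'}$ and $f'_{j,-p'}=-f'_{-j,p'}$. The sum $\widehat\cF$ is Weyl invariant, so the value is also even in $p$. All poles of the terms of \eqref{blowsum} lie at such points, and Lemma 2 follows from (i).

\section{Nekrasov partition functions of $G_2$ gauge theories}\label{sec:g2}

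\subsection{Higgsing to $G_2$}

The torus of $G_2$ is the locus $A_4=(A_1A_2A_3A_4)^{1/2}=1$. On it $\alpha=t=u$, so $h_n=0$ for $n>0$. The $2^k$ remaining terms of \eqref{H} give equal integrals. Keeping $\eta=(-1,\dots,-1)$ and using the Weyl symmetry $A\to A^{-1}$, we find that $F[g]$ restricts to $\sum_k\q^kI_k[g]$.

The blowup sum restricts too. Suppose $n$ is not in the coroot lattice of $G_2$. Then $w\cdot n<0$ for one of $w=\pm e_4,\pm(\frac12,\frac12,\frac12,\frac12)$, and the term contains the factor $1-A^w=0$. For the other $n$ we recover \eqref{blowsum}, because the two characters $X$ differ by a constant on this torus.

\paragraph{Lemma 3.}\emph{Let $F$ be admissible, and suppose its coefficients of order less than $k$ vanish on the torus of $G_2$. Then its $k$th coefficient restricts to an element of $R(G_2)$.}
\medskip

We must show that the restriction has no poles. A long root of $G_2$ comes from a single root of $Spin(8)$. The shifted point in \eqref{res} then lies on the $G_2$ torus, so the residue vanishes.

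A short root, say $e_1$, comes from three orthogonal roots
\[
\beta_1=e_1-e_4,\qquad\beta_2=e_1+e_4,\qquad\beta_3=-e_2-e_3 .
\]
Use the local coordinates $z_i=1-q_1^rq_2^sA^{\beta_i}$, which coincide on the $G_2$ torus. The fourth coordinate is generic. Call $\{1,2\}$ and $\{2,3\}$ edges. For an edge, $(\beta_i+\beta_j)/2$ is a vector or spinor weight. By \eqref{T}, the coefficient in \eqref{res} along $z_i=0$ contains $1-q_1^rq_2^sA^{(\beta_i+\beta_j)/2}$, which is divisible by $z_j$.

For $J\subset\{1,2,3\}$, define on the locus $\{z_i=0,\ i\in J\}$ the holomorphic function
\[
\Phi_J=\tq^{\,rs|J|}\,F\big(Aq_1^{r\sum_{i\in J}\beta_i}\big)\prod_{i\notin J}z_i\pmod{\tq^{k+1}}.
\]
By \eqref{res}, $\Phi_J|_{z_i=0}$ is a holomorphic multiple of $\Phi_{J\cup\{i\}}\prod z_j$, where $j\notin J$ runs over the neighbors of $i$. The hypothesis gives $\Phi_{\{1,2,3\}}=0$. Hence every $\Phi_J$ vanishes at $z=0$. Next, $\Phi_{\{1\}}$ and $\Phi_{\{3\}}$ vanish to second order on both axes, and so to second order at the origin. Finally $\Phi_\emptyset$ vanishes to third order on each coordinate plane. Every monomial of degree at most two survives on some plane, so $\Phi_\emptyset$ vanishes to third order. Thus $\Phi_\emptyset/(z_1z_2z_3)$ is regular on $z_1=z_2=z_3$, which proves Lemma 3.

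\subsection{Up to four flavors}\label{sec:four}

We now prove Theorem 1. Property (a) follows from \eqref{Ik} and \eqref{main}, and (b) from Lemma 1. We keep $N_f=5$ in the discussion, since only one step will fail for it.

\paragraph{Large Coulomb parameter.}
Label a flux by $m=n_1-n_3$ and $l=n_2$. Then $m\equiv l\pmod2$ and $n^2/2=(m^2+3l^2)/4$. The weights that grow with $\xi$ are
\begin{equation}\label{large}
A^w=\xi x^{\pm1/2},\ \ \xi x^{\pm3/2},\ \ \xi^2,\qquad\text{with}\qquad w\cdot n=\tfrac12(m\pm l),\ \ \tfrac12(m\pm3l),\ \ m .
\end{equation}
Writing $\bar R_j$ for $R_j$ with $q_1,q_2$ inverted, we have
\begin{equation}\label{flop}
\PE[yR_j]=(-y)^{j(j-1)/2}\,t^{(j^3-j)/3}\,\PE[y^{-1}\bar R_j].
\end{equation}
So the factor multiplying $Z^{(1)}Z^{(2)}$ in \eqref{blowsum} has degree
\[
bm-\tfrac14\big((6-N_f)m^2+(10-N_f)l^2\big)
\]
in $\xi$. In the range \eqref{blow} we have $|b|\le(6-N_f)/2$. The degree is then negative, except that it is zero for $n=0$, and for $(m,l)=(\pm2,0)$ when $b=\pm(6-N_f)/2$. By \eqref{flop}, the limits of these terms add up to $\Lambda_d$. They do not shift $x$, and $Z_\infty^{(1)}Z_\infty^{(2)}=Z_\infty$. Hence $Z_\infty$ solves \eqref{blow} at $\xi=\infty$.

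\paragraph{Induction on the instanton number.}
Assume \eqref{blow} and (c) below order $\q^k$. The series $Z$ is the restriction of the admissible series $F=\sum_j\q^jF[g_j]$. Apply Lemmas 2 and 3 to $\mathcal B_dF-\Lambda_dF$. They show that the $k$th coefficient of $\mathcal B_dZ-\Lambda_dZ$ lies in $R(G_2)$. With $\delta=Z_k-Z_{\infty,k}$, this coefficient equals
\begin{equation}\label{lin}
q_1^{kb}\delta^{(1)}+q_2^{kb}\delta^{(2)}-\delta+O(1/\xi).
\end{equation}
Now $\pr\delta=0$ by \eqref{main}, and $\pr$ commutes with the substitutions $(1),(2)$. So $\pr$ kills \eqref{lin}. As $\pr$ is the identity on $R(G_2)$, \eqref{lin} is zero. This proves \eqref{blow} at order $k$.

Let $\sum_\nu\delta_\nu M^\nu$ be the part of $\delta$ with non-negative powers of $\xi$. By (a), $\delta_\nu$ is unchanged by sign changes of the $\nu_f$. Thus \eqref{lin} gives
\begin{equation}\label{Eh}
\cE_h(\delta_\nu):=\delta_\nu-q_1^{h/2}\delta_\nu^{(1)}-q_2^{h/2}\delta_\nu^{(2)}=0\qquad\text{for all }\ h=2kb+\sum_f\pm\nu_f .
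\end{equation}
Three vectors $(1,q_1^{h/2},q_2^{h/2})$ with distinct $h$ are linearly independent. So \emph{a function killed by three different $\cE_h$ is zero}.

For $N_f\le4$ there are at least three values of $b$. Hence all $\delta_\nu$ vanish, which is (c) at order $k$. The same independence, applied to the first nonzero coefficient of the difference of two solutions, proves uniqueness.

\subsection{Five flavors}

Here $b=\pm\frac12$. For $\nu\ne0$, \eqref{Eh} still has at least three values of $h$, so $\delta_\nu=0$. For $\nu=0$ there are two, $h=\pm k$. They fix the ratios $\delta_0^{(i)}/\delta_0$, and they are solved by
\[
\kappa_k=\frac{t^k}{(1-q_1^k)(1-q_2^k)} .
\]
So $\delta_0/\kappa_k$ is invariant under both substitutions. It follows that $\delta_0=c_k(A)\,\kappa_k$, with $c_k$ independent of $q_1,q_2$.

This argument also proves uniqueness. The first difference of two solutions with (a)--(c) is $c(A)\kappa_k$. By (b), $c$ has no poles and so lies in $R(G_2)$. By (c) it is zero.

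For existence we must show $c_k=0$. Since $c_k$ is independent of the Omega background, we may evaluate it at special values.

\paragraph{One instanton.}
Let $E$ be the value of $D\,I_1[1]$ at $t=1$. The residue at $y=0$ is killed by the factor $1-t^2$. The poles $y=tA_a$ give
\[
E=\sum_{a=1}^3\frac{(1+A_a)\prod_f(M_f+M_f^{-1}-\vartheta_a)}{\prod_{b\ne a}(A_a-A_b)(\vartheta_a-\vartheta_b)},\qquad\vartheta_a=A_a+A_a^{-1}.
\]
Put $U_2=\chi_7+2$ and $U_3=(\chi_{14}+5\chi_7+5)/2$, so that
\[
\Delta:=\prod_{a<b}(A_a-A_b)^2=4(U_3^2-U_2^3).
\]
Weyl invariance removes the simple poles of $E$ on the short root walls, so $E\Delta\in R(G_2)$. On the wall $A_1=A_2$, with $\tau=\vartheta_1+1$, direct substitution gives
\[
U_2=\tau^2,\qquad U_3=\tau^3,\qquad E\Delta=-2\tau^2\prod_f(M_f+M_f^{-1}+1-\tau).
\]
An invariant that vanishes on this wall is divisible by $\Delta$. Therefore
\begin{equation}\label{one}
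E\equiv-\frac2\Delta\Big\langle\tau^2\prod_f(M_f+M_f^{-1}+1-\tau)\Big\rangle\pmod{R(G_2)},
\end{equation}
where $\langle\tau^{2i}\rangle=U_2^i$ and $\langle\tau^{2i+3}\rangle=U_2^iU_3$. At large $\xi$ we have $U_2\sim[2]\xi$, $U_3\sim\xi^2/2$ and $\Delta\sim\xi^4$. For $N_f=5$ only the term $2U_2^2U_3/\Delta$ survives, and it tends to $x+2+x^{-1}$. Up to a constant this is $DZ_{\infty,1}$. Hence $c_1=0$.

As a check, for $N_f=0$ equation \eqref{one} gives $Z_1=-2(\chi_7+2)/(D\Delta)$ at $q_1q_2=1$. This is the one-instanton result of \cite{HKLY}.

\paragraph{Higher instantons.}
Take $t$ and $q_2$ as independent variables, and let $\omega$ be a primitive $k$th root of unity. We compute the pole at $q_2=\omega$.

We use three standard facts about the Hall--Littlewood polynomials $P_\lambda(y_1,\dots,y_n;q_2)$ \cite{Mac}. For weakly decreasing $\lambda\in\mathbb Z^n$ they form a basis of the symmetric Laurent polynomials over $\mathbb Z[q_2]$. Also
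\[
\frac1{n!}\oint\prod_i\frac{dy_i}{2\pi iy_i}\,\frac{\prod_{i\ne j}(1-y_i/y_j)}{\prod_{i,j}(1-q_2y_i/y_j)}\,P_\lambda=\frac{\delta_{\lambda,0}}{(q_2)_n},\qquad (q_2)_n=\prod_{i=1}^n(1-q_2^i).
\]
Finally $P_\lambda(1,q_2,\dots,q_2^{n-1})$ is a power of $q_2$ times $(q_2)_n/\prod_j(q_2)_{m_j}$, where $m_j$ is the multiplicity of $j$ in $\lambda$.

Expand \eqref{Ik} in $t$. Each coefficient is such an integral of a Laurent polynomial, because only finitely many terms of $\prod_{i<j}(1-q_2y_iy_j)^{-1}$ reach total degree zero. So, for $g$ with constant coefficients, $(q_2)_nI_n[g]$ has no pole when $q_2$ is a root of unity. By induction, $g_j$ and $I_{k-j}[g_j]$ are regular at $q_2=\omega$ for $0<j<k$. Only $I_k[1]-Z_{\infty,k}$ contributes to the pole of $\delta$.

At $q_2=\omega$ and $n=k$, the polynomial $P_\lambda$ vanishes on $y_i=\omega^{i-1}y$ unless all parts of $\lambda$ are equal. So the coefficient of $P_0$ in a function is its constant term on this string. On the string, $\prod_i(1-cy_i)=1-c^ky^k$, and the factor $\prod_{i,j}(1-t^2y_i/y_j)/(1-q_1y_i/y_j)$ equals $1$. For $K=y(1+q_2+\dots+q_2^{k-1})$ we also have
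\[
\Sym^2K-q_2\Lambda^2K=yK,\qquad \Sym^2K-q_2^{-1}\Lambda^2K=q_2^{k-1}yK .
\]
The function therefore becomes $\psi^k$ of the one-instanton integrand. Since $\prod_{i<k}(1-\omega^i)=k$,
\begin{equation}\label{cover}
(1-q_2^k)\,I_k[1]\Big|_{q_2=\omega}=\frac1k\,\psi^k\Big((1-q_2)\,I_1[1]\Big|_{q_2=1}\Big).
\end{equation}
The coefficients of the plethystic exponential $Z_\infty$ obey the same relation. The map $\psi^k$ commutes with $\pr$ and with truncation in $\xi$. Hence $c_k=\psi^kc_1/k=0$. This completes the proof of Theorem 1.

\section{Global symmetry enhancement}\label{sec:sym}

We first bring the equations for $N_f=5$ into a form covariant under the Weyl group of $USp(12)$, and then show that the solution inherits the symmetry.

\subsection{Covariant form of the equations}

Substitute $Z=\cZ Z_\infty/P$ in \eqref{blow}. The factor $P$ cancels the contributions of the weights \eqref{large} and their negatives, apart from the monomials in \eqref{flop}. With $\Theta_l=xR_l+x^{-1}R_{-l}$, the coefficient of $\cZ^{(1)}\cZ^{(2)}$ becomes
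\begin{multline}\label{coef}
(-1)^{n^2/2+m}\,(\q t^{2b})^{n^2/2}\,(\mu_1\cdots\mu_5)^{-\frac{m+l^2}2}\,\xi^{\,bm-\frac{m^2+5l^2}4}\,x^{\frac{3dl}2-\frac{5l(m-1)}4}\,t^{-\frac{m^3+15ml^2+8m}{12}}\\
\times\PE\big[(\mu_1+\dots+\mu_5-1)\Theta_l\big]\;Z_\infty^{(1)}Z_\infty^{(2)}/Z_\infty .
\end{multline}
Put $\mu_0=M_0^{-2b}/t$ and $\Pi=\mu_0\mu_1\cdots\mu_5$. The last ratio is $\PE[\mu_0\Theta_l]$ for $b=-\frac12$. By \eqref{flop} it is $(-\mu_0)^{-l^2}x^l\PE[\mu_0\Theta_l]$ for $b=\frac12$. Now set $\xi=M_0/Q$. Then \eqref{coef} equals $C_{m,l}$ for $b=-\frac12$ and $-C_{m-2,l}/(t^2\Pi)$ for $b=\frac12$, where
\begin{multline*}
C_{m,l}=(-1)^{\frac{m^2+3l^2}4+m}\,Q^{\frac{m^2+2m+5l^2}4}\,\Pi^{-\frac{m+l^2}2}\,x^{-\frac{5l(m-1)}4}\\
\times t^{-\frac{m^3+3m^2+14m+15(m+1)l^2}{12}}\,\PE\big[(\mu_0+\dots+\mu_5-1)\Theta_l\big].
\end{multline*}
We may also invert any of $M_1,\dots,M_5$, by (a). So for every $\sigma\in\{\pm1\}^6$, with $\mu_f=M_f^{\sigma_f}/t$,
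\begin{equation}\label{cov}
(1-t^2\Pi)\,\cZ=\sum_{m\equiv l\ (2)}C_{m,l}\,\cZ^{(1)}\cZ^{(2)} .
\end{equation}
In $\cZ^{(i)}$ the shifts are $Q\to Qq_i^{-(m+1)/2}$, $x\to xq_i^l$ and $M_f\to M_fq_i^{-\sigma_f/2}$. Signed permutations of $M_0,\dots,M_5$ permute these $64$ equations.

\subsection{Five flavors}

Assume Theorem 2 for $\cZ_1,\dots,\cZ_{j-1}$. Write $\cZ_j=\sum_{\nu\in\mathbb Z^6}\delta_\nu M^\nu$, with support $\Sigma$, and put $\nu=(\nu_0,\nu')$. By Theorem 1, $\nu_0\ge-j$ on $\Sigma$, and each slice of fixed $\nu_0$ is finite.

Only $C_{0,0}=1$ and $C_{-2,0}=-t^{-4}M^\sigma$ are of order $Q^0$. So the coefficient of $Q^j$ in \eqref{cov} is
\begin{equation}\label{orderj}
\sum_\nu M^\nu\Big(\cE_{-j-\sigma\cdot\nu}(\delta_\nu)-t^{-4}M^\sigma\,\cE_{j-\sigma\cdot\nu}(\delta_\nu)\Big)=\text{source}.
\end{equation}
The source is a Laurent polynomial built from the lower $\cZ_i$.

Suppose $\nu\in\Sigma$ and $\nu+\sigma\notin\Sigma$, and that the sources do not contain $M^\nu$ or $M^{\nu+\sigma}$. Take the coefficient of $M^{\nu+\sigma}$ in the equation for $\sigma$, and that of $M^\nu$ in the equation for $-\sigma$. They give $\cE_{\pm(\sigma\cdot\nu-j)}(\delta_\nu)=0$. Three different $\cE_h$ cannot kill $\delta_\nu$, so
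\begin{equation}\label{star}
|\sigma\cdot\nu-j|\ \text{ takes the same value for all $\sigma$ with }\nu+\sigma\notin\Sigma .
\end{equation}

\paragraph{Finiteness.}
Choose $N\ge0$ so that \eqref{star} applies whenever $\nu_0>N$. Take such a $\nu\in\Sigma$ with $\nu'\ne0$. Consider the steps $\sigma$ with $\sigma_0=-1$ that decrease at most two of $|\nu_1|,\dots,|\nu_5|$. Each of them increases the norm $\|\nu'\|=\sum_{f\ge1}|\nu_f|$.

If $\nu'$ has at least two nonzero entries, then $\sigma\cdot\nu$ takes at least three values on these steps. If it has one, say $a$, then $|\sigma\cdot\nu-j|$ takes the two different values $|\nu_0+j\pm a|$. In both cases \eqref{star} shows that one of these steps stays in $\Sigma$.

Repeating, we reach the slice $\nu_0=N$ at a point of norm at least $\nu_0-N$. That slice is finite, so $\nu_0$ is bounded. If instead $\nu'=0$, then $|\nu_0-j|\ne|\nu_0+j|$, so $\nu$ has a neighbor in $\Sigma$ to which this bound applies. Hence $\Sigma$ is finite.

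\paragraph{Invariance.}
Subtract from $\cZ_j$ its image under a signed permutation. By the induction hypothesis, the difference satisfies \eqref{orderj} with no source. So \eqref{star} holds on its whole support.

Take $\nu$ of maximal norm $\sum_{f\ge0}|\nu_f|$ in that support. Every step that decreases at most two of the six $|\nu_f|$ leaves the support. If $\nu$ has two or more nonzero entries, $\sigma\cdot\nu$ takes three values on these steps. If it has one, $|\sigma\cdot\nu-j|$ takes the two values $|a\pm j|$. Both contradict \eqref{star}. So the difference is independent of the $M_f$. Its constant term is zero by construction, and hence it vanishes. This proves Theorem 2 for $N_f=5$.

\paragraph{The first coefficient.}
For $j=1$ the source is $(C_{-1,1}+C_{-1,-1})/Q$. Equation \eqref{orderj} fixes $\cZ_1$ up to a term $c(x)\kappa_1$, and $c(x)$ is read off from the $1/\xi$ term of \eqref{one}. The result is
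\[
\cZ_1=\frac tD\Big([2]\,\chi_{\mathbf{65}}-(t+t^{-1})\,[4]\,\chi_{\mathbf{12}}+(t^2+1+t^{-2})\,[6]+[4]\Big),
\]
where $\chi_{\mathbf{12}}=\sum_{f=0}^5(M_f+M_f^{-1})$ and $\chi_{\mathbf{65}}=\Lambda^2\chi_{\mathbf{12}}-1$. These $USp(12)$ multiplets combine perturbative, one-instanton and two-instanton states.

\subsection{Four flavors}

In the five flavor theory, set $M_0=\q M_5$ and send $M_5\to0$ at fixed $\q$ and $\xi$. The integrands \eqref{Ik}, multiplied by $M_0^k$, are polynomial in $M_5$. They reduce to those for $N_f=4$, and $Z_\infty\to1$. By \eqref{main}, $Z$ reduces to the four flavor partition function with instanton fugacity $\q$.

The only singular factor in $\cZ$ is $\PE[t[2]Q/(DM_0M_5)]$. It is invariant under $M_0\leftrightarrow M_5$, so we may divide by it before taking the limit. The exchange acts by $\q\to\q^{-1}$, $M_5\to\q M_5$ and $\xi\to\xi/\q$, and it fixes $\q^{1/2}/\xi$. The limit therefore gives Theorem 2 for $N_f=4$.

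\section{Conclusion}\label{sec:concl}

We have obtained two results for the 5d $G_2$ gauge theories with flavors, both in a general Omega background and to all orders.
\begin{itemize}
\item For every $N_f\le5$, the blowup equations have a unique normalized solution, given by the finite formula \eqref{main}. This includes $N_f=4$ and $5$, which lie beyond the formulas of \cite{HKLY,KKKLP,KKLKS}.
\item For $N_f=4$ and $5$, the partition function expands in characters of $SU(2)\times USp(8)$ and $USp(12)$, as predicted by the enhancement found in \cite{Zafrir}.
\end{itemize}

These statements concern the partition function defined by the blowup equations. We have compared it with the topological vertex sum of \cite{HKLY} only at one instanton for $N_f=0$. We have also not treated $N_f=6$, which has a 6d completion. There only $b=0$ remains, so \eqref{Eh} leaves more terms undetermined, and an extension of \eqref{cover} would be needed.

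\begin{thebibliography}{99}
\bibitem{HKLY} H.~Hayashi, S.-S.~Kim, K.~Lee and F.~Yagi, \emph{5-brane webs for 5d $\mathcal N=1$ $G_2$ gauge theories}, arXiv:1801.03916.
\bibitem{Zafrir} G.~Zafrir, \emph{Instanton operators and symmetry enhancement in 5d supersymmetric USp, SO and exceptional gauge theories}, arXiv:1503.08136.
\bibitem{JKVZ} P.~Jefferson, H.-C.~Kim, C.~Vafa and G.~Zafrir, \emph{Towards classification of 5d SCFTs: single gauge node}, arXiv:1705.05836.
\bibitem{HKLY2} H.~Hayashi, S.-S.~Kim, K.~Lee and F.~Yagi, \emph{Dualities and 5-brane webs for 5d rank 2 SCFTs}, arXiv:1806.10569.
\bibitem{KKKLP} H.-C.~Kim, J.~Kim, S.~Kim, K.-H.~Lee and J.~Park, \emph{6d strings and exceptional instantons}, arXiv:1801.03579.
\bibitem{NZ} S.~Nawata and R.-D.~Zhu, \emph{Instanton counting and O-vertex}, arXiv:2107.03656.
\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. II. K-theoretic partition function}, arXiv:math/0505553.
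\bibitem{KS} C.~A.~Keller and J.~Song, \emph{Counting exceptional instantons}, arXiv:1205.4722.
\bibitem{KKLKS} J.~Kim, S.-S.~Kim, K.-H.~Lee, K.~Lee and J.~Song, \emph{Instantons from blow-up}, arXiv:1908.11276.
\bibitem{HSW} M.-x.~Huang, K.~Sun and X.~Wang, \emph{Blowup equations for refined topological strings}, arXiv:1711.09884.
\bibitem{KKKL} H.-C.~Kim, M.~Kim, S.-S.~Kim and K.-H.~Lee, \emph{Bootstrapping BPS spectra of 5d/6d field theories}, arXiv:2101.00023.
\bibitem{vD} J.~F.~van Diejen, \emph{Commuting difference operators with polynomial eigenfunctions}, arXiv:funct-an/9306002.
\bibitem{KNS} Y.~Komori, M.~Noumi and J.~Shiraishi, \emph{Kernel functions for difference operators of Ruijsenaars type and their applications}, SIGMA 5 (2009) 054.
\bibitem{Masuda} Y.~Masuda, \emph{Kernel identities for van Diejen's $q$-difference operators and transformation formulas for multiple basic hypergeometric series}, arXiv:1112.4230.
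\bibitem{Yanagida} S.~Yanagida, \emph{Five-dimensional $SU(2)$ AGT conjecture and recursive formula of deformed Gaiotto state}, arXiv:1005.0216.
\bibitem{SB} E.~Sysoeva and A.~Bykov, \emph{Recurrence relation for instanton partition function in $SU(N)$ gauge theory}, arXiv:2209.14949.
\bibitem{MPTY} V.~Mitev, E.~Pomoni, M.~Taki and F.~Yagi, \emph{Fiber-base duality and global symmetry enhancement}, arXiv:1411.2450.
\bibitem{Kempf} G.~R.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent.\ Math.\ 37 (1976) 229.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995, chapters III and VI.
\end{thebibliography}

\end{document}
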